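\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref,cite}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Gaussian periods and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duke, Garcia, and Lutz showed that Gaussian periods with a fixed number of terms
fill out the image of a torus under an explicit Laurent polynomial. We prove
their theorem by applying the pigeonhole principle once and rounding the solution
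of a linear system. The argument needs neither Fourier analysis nor uniform
distribution, and it gives an explicit error bound for every modulus.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian periods are among the most concrete examples of the supercharacters of
P.~Diaconis and I.M.~Isaacs \cite{DI}. Their plots in the complex plane were
studied from this point of view by W.~Duke, S.R.~Garcia, and B.~Lutz \cite{DGL},
whose main theorem identifies the limiting shape of the plot when the number of
terms is fixed and the modulus grows. This note gives a short, elementary proof
of that theorem.

Write $e(\theta)=\exp(2\pi i\theta)$, and let $\T$ be the unit circle.
Throughout, $q=p^a$ with $p$ an odd prime and $a\geq1$, and
$A=\langle\omega\rangle$ is a subgroup of $(\Z/q\Z)^\times$. Each orbit $X$ of
$A$ in $\Z/q\Z$ defines a \emph{cyclic supercharacter}
\begin{equation*}
  \sigma_X(y)=\sum_{x\in X}e\left(\frac{xy}{q}\right),\qquad y\in\Z/q\Z.
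\end{equation*}
If $X=A1$ is the orbit of $1$, then the values of $\sigma_X$ are the
\emph{Gaussian periods} with $|A|$ terms. The best known of the limiting shapes
is the \emph{filled hypocycloid} $H_d$, which consists of the closed curve
\begin{equation*}
  \gamma(\theta)=(d-1)e(\theta)+e\big((1-d)\theta\big),\qquad 0\leq\theta\leq1,
\end{equation*}
and the points that it encloses (those with nonzero winding number).

\begin{thm}[Duke--Garcia--Lutz]\label{TheoremHypo}
If $|X|=d$ is a prime other than $p$, then $\sigma_X$ takes its values in $H_d$.
If moreover $X=A1$, then every point of $H_d$ lies within $O_d(q^{-1/(d-1)})$ of
a value of $\sigma_X$.
\end{thm}

The main theorem \cite[Thm.~6.3]{DGL}, which is Theorem \ref{TheoremMain} below,
treats every divisor $d$ of $p-1$. Its substance is that the multiples of
$\frac1q(1,\omega,\ldots,\omega^{\phi(d)-1})$ become dense modulo $1$. The
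original proof first shows that these points are uniformly distributed, a result
of G.~Myerson \cite{Myerson}. To do so it evaluates their Weyl sums, uses a
B\'ezout identity to show that each nontrivial one eventually vanishes, and
invokes Weyl's criterion, which rests on approximation by trigonometric
polynomials. The later proofs and generalizations known to us
\cite{GHL,Untrau,Platt,KU} also pass through Weyl's criterion. The most concise
of them is due to E.~Kowalski and T.~Untrau \cite[Prop.~2.2]{KU}.

We construct the approximating point directly. By the pigeonhole principle, some
nonzero multiple of the vector above is short modulo $1$. Multiplying it by
powers of $\omega$ gives a basis of short vectors, and rounding coordinates in
this basis finishes the proof. Beyond linear algebra, the approximation uses only
the irreducibility of the cyclotomic polynomial, which the original proof needs
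as well. The whole proof of the main theorem is in Section
\ref{SectionAsymptotic}. The remaining sections are supplements: Section
\ref{SectionUniform} recovers Myerson's result as a consequence, and Section
\ref{SectionHypo} deduces Theorem \ref{TheoremHypo}.

Each of the three steps has a history. The first is Dirichlet's argument for
simultaneous approximation. That one short vector in an ideal lattice produces a
full independent set of them is familiar in cryptography \cite{LM,PR}, as is the
rounding procedure \cite{Babai}. Related lattice arguments for small subgroups
occur in work on Waring's problem modulo $p$ \cite{Bovey,CCP}. No rate is given
in \cite{DGL}, but our exponent $1/\phi(d)$ already appears for prime moduli in a
Wasserstein estimate proved by Fourier analysis \cite[Thm.~3.1]{KUW}. Our
contribution is the observation that these three steps suffice for the theorem.

\section{Asymptotic behavior}\label{SectionAsymptotic}

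In this section and the next, $\omega$ is an integer whose order $d$ modulo $q$
divides $p-1$. Put $m=\phi(d)$ and $\zeta=e(\frac1d)$. The cyclotomic polynomial
$\Phi_d\in\Z[t]$ is monic of degree $m$ and irreducible over $\Q$, so
$1,\zeta,\ldots,\zeta^{m-1}$ is a $\Q$-basis of the field $\Q(\zeta)$. For
$k\geq0$, define integers $b_{k,j}$ by
\begin{equation}\label{eq-b}
  t^k\equiv\sum_{j=0}^{m-1}b_{k,j}t^j\pmod{\Phi_d(t)}.
\end{equation}
They have period $d$ in $k$, so $B=\max_k\sum_j|b_{k,j}|$ is finite and depends
only on $d$. We first check that $\omega$ may be substituted for $t$.

\begin{lem}\label{LemmaRoot}
For all $k\geq0$, we have
$\omega^k\equiv\sum_{j=0}^{m-1}b_{k,j}\omega^j\pmod q$.
\end{lem}

\begin{proof}
The kernel of $(\Z/q\Z)^\times\to(\Z/p\Z)^\times$ is a $p$-group and $p\nmid d$,
so $\omega$ also has order $d$ modulo $p$. For each proper divisor $\ell$ of $d$,
the factor $\Phi_\ell(\omega)$ of $\omega^\ell-1$ is therefore prime to $p$.
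Since $q$ divides $\omega^d-1=\prod_{\ell\mid d}\Phi_\ell(\omega)$, it divides
$\Phi_d(\omega)$. Now use \eqref{eq-b}.
\end{proof}

The next lemma replaces both Myerson's result and Weyl's criterion.

\begin{lem}\label{LemmaRound}
For any real $\theta_0,\ldots,\theta_{m-1}$, there is an integer $y$ such that
each of the numbers $\theta_j-y\omega^j/q$ lies within $mBq^{-1/m}$ of an
integer.
\end{lem}

\begin{proof}
Let $N$ be the largest integer with $N^m<q$, so that $2N\geq N+1\geq q^{1/m}$.
Cut $[0,1)^m$ into $N^m$ cubes of side $1/N$. Two of the $q$ distinct multiples
of $\frac1q(1,\omega,\ldots,\omega^{m-1})$ modulo $1$ fall in the same cube.
Their difference is a nonzero rational vector $(u_0,\ldots,u_{m-1})$ with
$|u_j|\leq1/N$ and $u_j\equiv r\omega^j/q\pmod1$ for some integer $r$.

Let $L:\Q(\zeta)\to\Q$ be the nonzero $\Q$-linear map with $L(\zeta^j)=u_j$ for
$0\leq j<m$, and put $u_k=L(\zeta^k)=\sum_jb_{k,j}u_j$ for all $k\geq0$. By the
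definition of $B$ and Lemma~\ref{LemmaRoot},
\begin{equation}\label{eq-u}
  |u_k|\leq\frac BN
  \qquad\text{and}\qquad
  u_k\equiv\frac{r\omega^k}{q}\pmod1.
\end{equation}
The rational matrix $(u_{j+\ell})_{0\leq j,\ell<m}$ is invertible. Indeed, it
represents the bilinear form $(\alpha,\beta)\mapsto L(\alpha\beta)$, which is
nondegenerate because $L\neq0$ and $\alpha\Q(\zeta)=\Q(\zeta)$ whenever
$\alpha\neq0$.

Hence there are real numbers $t_0,\ldots,t_{m-1}$ with
$\theta_j=\sum_\ell t_\ell u_{j+\ell}$ for $0\leq j<m$. Let $n_\ell$ be an
integer nearest to $t_\ell$, and take $y=r\sum_\ell n_\ell\omega^\ell$. By
\eqref{eq-u},
\begin{equation*}
  \theta_j-\frac{y\omega^j}{q}
  \equiv\sum_{\ell=0}^{m-1}(t_\ell-n_\ell)u_{j+\ell}\pmod1,
\end{equation*}
and the sum has absolute value at most $mB/(2N)\leq mBq^{-1/m}$.
\end{proof}

\begin{thm}[Duke--Garcia--Lutz]\label{TheoremMain}
Suppose that $X=A1$ and that $|X|=d$ divides $p-1$. Let $m=\phi(d)$, and define
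$g:\T^m\to\C$ by
\begin{equation*}
  g(z_1,\ldots,z_m)=\sum_{k=0}^{d-1}\prod_{j=0}^{m-1}z_{j+1}^{b_{k,j}}.
\end{equation*}
\begin{enumerate}
  \item[(i)] Every value of $\sigma_X$ belongs to $g(\T^m)$.
  \item[(ii)] Every point of $g(\T^m)$ lies within $Cq^{-1/m}$ of a value of
  $\sigma_X$, where $C=2\pi dmB^2$ depends only on $d$.
\end{enumerate}
In particular, if $\epsilon>0$ and $q>(C/\epsilon)^m$, then the image of
$\sigma_X$ meets every open disk of radius $\epsilon$ centered in $g(\T^m)$.
\end{thm}

\begin{proof}
The set $g(\T^m)$ is the image of the function
\begin{equation*}
  G(\theta_0,\ldots,\theta_{m-1})
  =\sum_{k=0}^{d-1}e\bigg(\sum_{j=0}^{m-1}b_{k,j}\theta_j\bigg)
\end{equation*}
on $(\R/\Z)^m$. Lemma \ref{LemmaRoot} gives
$\sigma_X(y)=G(y/q,y\omega/q,\ldots,y\omega^{m-1}/q)$, which proves (i). Moving
each $\theta_j$ by at most $\delta$ moves each of the $d$ terms of $G$ by at most
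$2\pi B\delta$, so (ii) follows from Lemma \ref{LemmaRound}.
\end{proof}

For every $d$ there are infinitely many primes $p\equiv1\pmod d$, so moduli with
$q>(C/\epsilon)^m$ exist. Thus Theorem \ref{TheoremMain} contains all of
\cite[Thm.~6.3]{DGL}.

\begin{example}
Let $q=2017$ and $\omega=294$, so that $d=3$ and $m=2$. The multiplier $r=7$
gives $(u_0,u_1,u_2)=\frac1{2017}(7,41,-48)$. To approach the cusp
$G(\frac13,\frac13)=3e(\frac13)$ of $H_3$, we solve
\begin{equation*}
  \frac1{2017}\begin{bmatrix}7&41\\41&-48\end{bmatrix}
  \begin{bmatrix}t_0\\t_1\end{bmatrix}
  =\begin{bmatrix}1/3\\1/3\end{bmatrix}.
\end{equation*}
The solution $(\frac{89}3,\frac{34}3)$ rounds to $(30,11)$, whence
$y=7(30+11\omega)\equiv661\pmod{2017}$. The resulting period is
$e(\frac{661}{2017})+e(\frac{702}{2017})+e(\frac{654}{2017})$, in which each
fraction is within $0.015$ of $\frac13$.
\end{example}

\section{Uniform distribution}\label{SectionUniform}

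The original proof yields uniform distribution along the way, and this too can be
read off from Lemma \ref{LemmaRound}. Let $S_q$ be the subgroup of $(\R/\Z)^m$
generated by $\frac1q(1,\omega,\ldots,\omega^{m-1})$. Write
$\nu(E)=|E\cap S_q|/q$, and let $\mu$ be Lebesgue measure. A \emph{box} is a
product of $m$ half-open arcs. The following is a quantitative form of Myerson's
result, as stated in \cite[Lem.~6.2]{DGL}.

\begin{prop}
Every box $E$ satisfies $|\nu(E)-\mu(E)|\leq2m^2Bq^{-1/m}$.
\end{prop}

\begin{proof}
Put $\delta=mBq^{-1/m}$. Form $E^+$ and $E^-$ by lengthening and shortening,
respectively, each arc of $E$ by $\delta$ at both ends; an arc may become the
whole circle or the empty set. By Lemma \ref{LemmaRound}, for each $\vec{x}$ in
$(\R/\Z)^m$ there is an $\vec{s}$ in $S_q$ with
$E^-+\vec{x}\subseteq E+\vec{s}\subseteq E^++\vec{x}$. Since $S_q$ is a group,
$\nu(E+\vec{s})=\nu(E)$, so
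\begin{equation*}
  \nu(E^-+\vec{x})\leq\nu(E)\leq\nu(E^++\vec{x}).
\end{equation*}
Integrating over $\vec{x}$ gives $\mu(E^-)\leq\nu(E)\leq\mu(E^+)$. Both bounds
are within $2m\delta$ of $\mu(E)$.
\end{proof}

We note that the exponent in Lemma \ref{LemmaRound} cannot be improved, since $q$
cubes of side $2\delta$ cover the torus only if $2\delta\geq q^{-1/m}$.

\section{Hypocycloids}\label{SectionHypo}

To obtain Theorem \ref{TheoremHypo}, we must identify the image of $g$ when $d$
is prime. This amounts to the known description of the traces of matrices in
$\mathrm{SU}(d)$, which is quoted in \cite{DGL} from \cite[\S3]{Kaiser}. We
include a proof for completeness. It uses the Gauss--Lucas theorem: the zeros of
the derivative of a nonconstant polynomial lie in the convex hull of the zeros of
the polynomial.

\begin{prop}\label{PropTrace}
For $d\geq2$, the set
$W=\{z_1+\cdots+z_d: z_j\in\T,\ z_1\cdots z_d=1\}$ equals $H_d$.
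\end{prop}

\begin{proof}
The map $\vec{t}\mapsto\sum_je(t_j)$ sends the hyperplane $t_1+\cdots+t_d=0$ in
$\R^d$ onto $W$. With $c(s)=\min(1,\max(0,s))$, the formula
\begin{equation*}
  t_j(\theta)=\theta-c(d\theta-j+1),\qquad 0\leq\theta\leq1,
\end{equation*}
defines a loop in this hyperplane, based at the origin. For each $\theta$, at
least $d-1$ of its coordinates are congruent to $\theta$ modulo $1$, so the loop
is mapped to $\gamma$. Shrinking the loop to the origin contracts $\gamma$ to a
point within $W$. Thus a point outside $W$ is not on $\gamma$ and has winding
number zero, which shows that $H_d\subseteq W$.

Suppose now that $w=z_1+\cdots+z_d$ belongs to $W$ but not to $H_d$. The rational
function $(d-1)v+v^{1-d}-w$ of $v$ has $d$ zeros, none on $\T$, and a pole of
order $d-1$ at $0$. By the argument principle, exactly $d-1$ of the zeros lie in
the unit disk, so there is a zero $v$ with $|v|>1$. The numbers $x_j=z_j/v$ then
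satisfy $|x_j|<1$ and $\sum_jx_j-d=\prod_jx_j-1$. In terms of the polynomial
$P(s)=\prod_j\big(1-s(1-x_j)\big)$, this says that
\begin{equation}\label{eq-P}
  P'(0)=P(1)-P(0)=\int_0^1P'(s)\,ds.
\end{equation}
The zeros $1/(1-x_j)$ of $P$ have real part greater than $\frac12$, and hence so
do the $d-1\geq1$ zeros of $P'$. For $0<s\leq1$, each zero of $P'$ is therefore
strictly closer to $s$ than to $0$. Thus $|P'(s)|<|P'(0)|$, contrary to
\eqref{eq-P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremHypo}]
Since $|X|$ is not a power of $p$, the group $A$ is not a $p$-group, so
$\omega-1$ is a unit modulo $q$. From $\omega X=X$ it follows that
$\sum_{x\in X}x\equiv0\pmod q$. The $d$ terms of $\sigma_X(y)$ therefore have
product $1$, and $\sigma_X(y)$ lies in $H_d$ by Proposition \ref{PropTrace}.

If $X=A1$, then $d$ divides $p^{a-1}(p-1)$ and hence $p-1$. As
$\Phi_d(t)=1+t+\cdots+t^{d-1}$, we have
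$g=z_1+\cdots+z_{d-1}+(z_1\cdots z_{d-1})^{-1}$. Its image is $H_d$ by
Proposition \ref{PropTrace}, so Theorem \ref{TheoremMain}(ii) gives the second
assertion.
\end{proof}

The hypothesis $d\neq p$, which is left implicit in the preprint version of
\cite[Thm.~1.1]{DGL}, is necessary. For $q=27$ and $X=\{1,10,19\}$, the value
$\sigma_X(3)=3e(\frac19)$ lies outside $H_3$.

\end{document}
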